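\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\newcommand{\ba}{\backslash}

\begin{document}

\title[Forbidden flats for comatroids]{A short proof of the characterizations of binary and ternary comatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Binary and ternary comatroids are the matroids that can be built from the empty matroid by direct sums and by complementation in binary and ternary projective spaces, respectively. Oxley and Singh characterized both classes by forbidden flats. In the binary case, their proof uses a computer search and the classification of the internally $4$-connected binary matroids with no $M(K_{3,3})$-minor. This paper gives a short, elementary proof of both characterizations. It treats the two fields together and needs no computer.
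\end{abstract}

\maketitle

\section{Introduction}

Undefined terms and notation are as in \cite{ox}. Matroids and graphs are \textbf{simple} unless we say otherwise. The graphs that can be built from $K_1$ by disjoint unions and complements are called \textbf{cographs}. They are exactly the graphs with no induced $4$-vertex path \cite{corneil}.

Oxley and Singh \cite{os} introduced the corresponding classes of matroids. Let $q$ be $2$ or $3$, and let $M$ be isomorphic to $PG(t-1,q)|X$. By a theorem of Brylawski and Lucas \cite{bl}, any two $GF(q)$-representations of $M$ are projectively equivalent. Hence $PG(t-1,q)\ba X$ is determined up to isomorphism by $M$ and $t$. It is the $(GF(q),t)$-\textbf{complement} of $M$, and it is denoted by $M^c$ when $t=r(M)$. The $GF(q)$-\textbf{comatroids} form the smallest class of matroids that
\begin{enumerate}[label=(\roman*)]
\item contains $U_{0,0}$;
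\item is closed under direct sums; and
\item is closed under $(GF(q),t)$-complements for all $t$.
\end{enumerate}

We give a new proof of the two main results of \cite{os}. The first involves the six $2$-connected graphs that have five vertices and at most seven edges \cite[Figure~1]{os}. These are $K_{2,3}$, $K_{1,1,3}$, the $5$-cycle, and the three graphs obtained from the $5$-cycle by adding one or two chords. Parallel connection is denoted by $P(M_1,M_2)$.

\begin{theorem}
\label{main_binary}
A binary matroid $M$ is a $GF(2)$-comatroid if and only if no flat of $M$ or of $M^c$ is isomorphic to
\begin{enumerate}[label=(\roman*)]
\item a circuit with at least six elements;
\item $P(U_{3,4},U_{3,4})$; or
\item the cycle matroid of a $2$-connected graph with five vertices and at most seven edges.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{main_ternary}
A ternary matroid $M$ is a $GF(3)$-comatroid if and only if no flat of $M$ or of $M^c$ is isomorphic to
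\begin{enumerate}[label=(\roman*)]
\item a circuit with at least four elements;
\item a matroid formed from a circuit with at least three elements by $2$-summing copies of $U_{2,4}$ across one or more of its elements; or
\item $P(U_{2,3},U_{2,3})$, $U_{2,4}\oplus_2 U_{2,4}$, $P(U_{2,4},U_{2,3})$, $M(K_4)$, or $\mathcal{W}^3$.
\end{enumerate}
\end{theorem}

In \cite{os}, the points of a minimal non-comatroid are colored green and those of its complement red. This induces a coloring of the projective hyperplanes. Large ranks are handled by counting pairs of hyperplanes of different colors, together with results of McNulty and Wu \cite{mwu} on connected hyperplanes in binary matroids and a ternary counterpart proved for the purpose. Rank five over $GF(2)$ and rank four over $GF(3)$ are treated by separate arguments. The first of these uses the classification, due to Mayhew, Royle, and Whittle \cite{mrw}, of the internally $4$-connected binary matroids with no $M(K_{3,3})$-minor, followed by a computer search through extensions of $M(K_{3,3})$.

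We keep the coloring and the idea of counting pairs, which Mizell and Oxley \cite{mo} have also applied to another class of matroids. Two changes shorten the proof. First, we look for connected hyperplanes only in minimal non-comatroids. There, every connected proper flat of rank at least $6-q$ is so dense that one such flat yields eight connected hyperplanes. The general theorems on connected hyperplanes are therefore not needed. Second, we allow the two hyperplanes in a pair to meet in a flat that has neither color. With eight hyperplanes of each color available, the count then covers the two difficult ranks as well. Apart from unique representability, on which the definition rests, we use only basic facts about connectivity, duality, and $2$-sums.

Section~\ref{prelim} describes the projective flats in which one color is disconnected or non-spanning. Section~\ref{ch} contains the main argument, for both fields. Theorems~\ref{main_binary} and~\ref{main_ternary} are deduced in Sections~\ref{bin} and~\ref{tern}. References to results of \cite{os} follow the arXiv numbering and serve only to give credit.

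\section{Preliminaries}
\label{prelim}

From now on, $q\in\{2,3\}$ and $P=PG(r-1,q)$. We identify a set of points with the restriction of $P$ to that set, write $\cl$ for closure in $P$, and call the flats of $P$ \textbf{projective flats}. A \textbf{coloring} $(G,R)$ divides the points of $P$ into a set $G$ of green points and a set $R$ of red points.

A non-empty projective flat $F$ is \textbf{green} if $G\cap F$ is connected and spans $F$. It is \textbf{red} if $R\cap F$ is connected and spans $F$. We call $F$ \textbf{bicolored} if it is both green and red, and \textbf{neutral} if it is neither. A connected set stays connected when points of its closure are added, so the green flats are exactly the closures of the non-empty connected subsets of $G$. All of our results also hold with the colors interchanged.

If a projective flat $F$ of rank at least two is not red, then it contains disjoint non-empty projective flats $U$ and $V$ such that
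\begin{equation}
\label{split}
R\cap F\subseteq U\cup V \quad\text{and}\quad r(U)+r(V)=r(F).
\end{equation}
Indeed, if $R\cap F$ does not span $F$, take a hyperplane of $F$ containing it and a point off that hyperplane. Otherwise, take the closures of the two sides of a $1$-separation of $R\cap F$.

The first lemma is a form of \cite[Theorem~1.1]{os}.

\begin{lemma}
\label{equiv}
The matroid $G$ is a $GF(q)$-comatroid if and only if no projective flat is bicolored.
\end{lemma}

\begin{proof}
A bicolored flat lies in $\cl(G)$. Thus, by unique representability, whether one exists depends only on the isomorphism type of $G$. The class of matroids for which none exists contains $U_{0,0}$ and, by the symmetry between the colors, is closed under complements. If $G=G_1\oplus G_2$, then a green flat $F$ satisfies $G\cap F=G_i\cap F$ for some $i$. So if $F$ is bicolored for $G$, then it is bicolored for $G_i$. Hence the class is closed under direct sums, and it contains every $GF(q)$-comatroid.

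For the converse, suppose that no flat is bicolored and use induction on $r$. The case $r\le 1$ is clear. As $G$ is a comatroid exactly when $R$ is, we may assume that $P$ is not red. Take $U$ and $V$ as in (\ref{split}) with $F=P$. By induction, $R\cap U$ and $R\cap V$ are comatroids. Hence so are their direct sum $R$ and its complement $G$.
\end{proof}

\begin{lemma}
\label{glue}
Let $p$ be a point of a projective flat $F$ of rank at least two such that $(G\cap F)\cup p$ is connected and spans $F$. Let $S$ be a subset of $G-F$ such that $S\cup p$ is a circuit and $\cl(S)\cap F=\{p\}$. Then $\cl(F\cup S)$ is green.

In particular, a projective flat of rank at least three is green if it has a green hyperplane and two green points off that hyperplane.
\end{lemma}

\begin{proof}
The subset $((G\cap F)-p)\cup S$ of $G$ is the $2$-sum of the connected matroids $(G\cap F)\cup p$ and $S\cup p$, so it is connected. It spans $p$, and hence spans $F\cup S$. For the last assertion, let $S$ consist of the two green points, and let $p$ be the point where their line meets the hyperplane.
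\end{proof}

The next lemma collects the consequences of (\ref{split}) that we need. Let $d=8$ when $q=2$, and let $d=5$ when $q=3$.

\begin{lemma}
\label{dense}
Let $F$ be a projective flat of rank $k\ge 6-q$ that is not red. Then
\begin{enumerate}[label=(\roman*)]
\item every hyperplane of $F$ avoids more than $q$ green points of $F$;
\item each point $p$ of $F$ is in a hyperplane $H$ of $F$ such that $(G\cap H)\cup p$ is connected and spans $H$;
\item $F$ is green; and
\item among the hyperplanes of $F$, at most one is red, at most $d$ are not green, and at least seven are green.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ and $V$ as in (\ref{split}). A hyperplane of $F$ avoids $q^{k-1}$ points of $F$. At most $q^{r(U)-1}+q^{r(V)-1}$ of these are red, and this number is at most $q^{k-2}+1$. Since $q^{k-1}-q^{k-2}-1>q$, part (i) holds.

\begin{sublemma}
\label{neither}
A hyperplane $H$ of $F$ that contains neither $U$ nor $V$ is green.
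\end{sublemma}

The ranks of $U\cap H$ and $V\cap H$ sum to $k-2$, so the red points of $H$ lie in a hyperplane of $H$. Thus $G\cap H$ contains a copy of $AG(k-2,q)$ that spans $H$. This affine geometry is connected, since any two of its points lie in a $4$-circuit when $q=2$ and in a triangle when $q=3$. Thus \ref{neither} holds.

Let $p\in F$, and suppose first that neither $U$ nor $V$ equals $\{p\}$. Consider the space of linear functionals on the vector space underlying $F$ that vanish at $p$. Those that vanish on $U$ and those that vanish on $V$ form two proper subspaces. No vector space is the union of two proper subspaces, so some hyperplane $H$ of $F$ contains $p$ but contains neither $U$ nor $V$. By \ref{neither}, $H$ is green, so it satisfies (ii). If instead $V=\{p\}$, say, let $H$ be any hyperplane of $F$ through $p$. Then $(G\cap H)\cup p$ contains $H-U$, which is again a copy of $AG(k-2,q)$. This proves (ii). The first case also shows that $F$ has a green hyperplane, so (iii) follows from (i) and Lemma~\ref{glue}.

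A connected subset of $U\cup V$ lies in $U$ or in $V$, so a red hyperplane of $F$ equals $U$ or $V$. As $k\ge 3$, at most one of these is a hyperplane of $F$. If $k>6-q$, then (iii) shows that all the hyperplanes of $F$ that are not red are green. Suppose $k=6-q$. Exactly $|V|$ hyperplanes of $F$ contain $U$, and exactly $|U|$ contain $V$. By \ref{neither}, at most $|U|+|V|$ are not green. This sum is $7+1$ or $3+3$ when $q=2$, and is $4+1$ when $q=3$, so it is at most $d$. Finally, $F$ has at least $15$ hyperplanes when $q=2$ and at least $13$ when $q=3$. Hence (iv) holds.
\end{proof}

A coloring is \textbf{minimal} if $P$ is bicolored but no proper projective flat is. By Lemma~\ref{equiv}, this says that $G$ spans $P$ and is not a comatroid, although all of its proper flats are. In a minimal coloring, $r\ge 2$ and there are at least $r+1$ points of each color. Hence $r\ge 6-q$. We now reduce the main theorems to the description of minimal colorings.

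\begin{corollary}
\label{reduce}
Let $\mathcal{L}$ be a collection of connected matroids, each having rank at least $6-q$ and a cocircuit of size at most $q$. Suppose that, in every minimal coloring of a projective geometry over $GF(q)$, one of $G$ and $R$ is isomorphic to a member of $\mathcal{L}$. Then a $GF(q)$-representable matroid $M$ is a $GF(q)$-comatroid if and only if no flat of $M$ or of $M^c$ is isomorphic to a member of $\mathcal{L}$.
\end{corollary}

\begin{proof}
Take $r=r(M)$ and $(G,R)=(M,M^c)$. Suppose that $G$, say, has a flat $X$ isomorphic to a member of $\mathcal{L}$. Then $\cl(X)$ is green, and one of its hyperplanes avoids at most $q$ of its green points. By Lemma~\ref{dense}(i), $\cl(X)$ is also red. So, by Lemma~\ref{equiv}, $M$ is not a comatroid.

Conversely, if $M$ is not a comatroid, then there is a bicolored flat. Choose one, $F$, of least rank. Its coloring is minimal, so the flat $G\cap F$ of $M$ or the flat $R\cap F$ of $M^c$ is isomorphic to a member of $\mathcal{L}$.
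\end{proof}

\section{Connected hyperplanes}
\label{ch}

Throughout this section, $(G,R)$ is a minimal coloring and $r\ge 7-q$. A green proper projective flat is not red, so Lemma~\ref{dense} applies to it whenever its rank is at least $6-q$. By part (iii) of that lemma, every hyperplane of $P$ has exactly one color.

Call $G$ \textbf{sparse} if it has a spanning circuit and each of its connected subsets of rank at least $6-q$ is spanning. We shall show that $G$ or $R$ is sparse. The next proof starts from a largest connected proper flat and a minimal set attached to it. That device comes from Seymour's argument for the existence of connected hyperplanes in binary matroids; see \cite{ox78} and \cite[Section~3]{os}.

\begin{lemma}
\label{eight}
Either $G$ is sparse, or $P$ has at least eight green hyperplanes.
\end{lemma}

\begin{proof}
Let $A$ be a green proper projective flat of maximum rank; it may be a single point. Since $G$ is connected and spans $P$, the flat $\cl(G-A)$ meets $A$. Let $S$ be a minimal subset of $G-A$ whose closure meets $A$, and take $p$ in $\cl(S)\cap A$. By minimality, $S\cup p$ is a circuit. Moreover, $\cl(S)\cap A=\{p\}$, since a line in this intersection would meet $\cl(S-s)$ for $s$ in $S$. The flat $\cl(A\cup S)$ is green. This is clear when $A=\{p\}$, and it follows from Lemma~\ref{glue} otherwise. By the choice of $A$, this flat is $P$, so
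\begin{equation}
\label{ear}
r=r(A)+|S|-1.
\end{equation}

Suppose that $r(A)\le 5-q$. Then every connected subset of $G$ of rank at least $6-q$ is spanning, and $|S|\ge 3$ by (\ref{ear}). If $A=\{p\}$, then $S\cup p$ is a spanning circuit of $G$. Otherwise, $(G\cap A)\cup p$ has a circuit $D$ containing $p$. Then $(D-p)\cup S$ is a circuit of $G$ with at least five elements, so it is spanning. Thus $G$ is sparse.

Now suppose that $r(A)\ge 6-q$. By Lemma~\ref{dense}(ii), $A$ has a hyperplane $F$ through $p$ such that $(G\cap F)\cup p$ is connected and spans $F$. By Lemma~\ref{glue} and (\ref{ear}), $\cl(F\cup S)$ is a green hyperplane of $P$, and it is different from $A$. By maximality, $A$ is also a hyperplane of $P$. Applying Lemma~\ref{dense}(i) to $\cl(F\cup S)$, we get $|G-A|>q$.

By Lemma~\ref{dense}(iv), $A$ has at least seven green hyperplanes. Each of them lies in $q$ hyperplanes of $P$ other than $A$, and these cover $P-A$. One of the $q$ therefore contains two points of $G-A$, and it is green by Lemma~\ref{glue}. The seven green hyperplanes of $P$ found in this way have distinct intersections with $A$. Together with $A$, they give eight.
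\end{proof}

The following count extends the one in \cite[Theorems~4.7 and~5.3]{os}.

\begin{lemma}
\label{seven}
There are at most seven green hyperplanes of $P$, or there are at most seven red ones.
\end{lemma}

\begin{proof}
Let $P$ have $g$ green and $h$ red hyperplanes, so $g+h=(q^r-1)/(q-1)$. If the lemma fails, we may assume that $8\le g\le h$. Consider the $gh$ pairs $(H,K)$ in which $H$ is a green hyperplane and $K$ is a red one. We bound their number using Lemma~\ref{dense}(iv) and the fact that $H\cap K$ lies in exactly $q+1$ hyperplanes of $P$.

Each $K$ has at most one green hyperplane, so $H\cap K$ is green for at most $qh$ pairs. Each $H$ has at most $d$ hyperplanes that are not green, so there are at most $qdg$ other pairs. Hence $gh\le qh+qdg$, that is,
\begin{equation}
\label{count}
(g-q)(h-qd)\le q^2d.
\end{equation}

When $q=3$, this says that $(g-3)(h-15)\le 45$. But $g+h\ge 40$, so each factor is at least $5$ and their sum is at least $22$. Their product is then at least $55$, a contradiction.

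When $q=2$, it says that $(g-2)(h-16)\le 32$. As $g\ge 8$, we get $h\le 21$. Thus $2^r-1\le 42$, so $r=5$ and $g+h=31$. The pairs $(g,h)=(10,21)$ and $(11,20)$ violate (\ref{count}). Hence $12\le g\le 15$, and
\[
gh\ge 12\cdot 19=228.
\]
We now count the pairs $(H,K)$ according to the plane $H\cap K$. A plane lies in three hyperplanes, so it arises from at most two pairs. If $H\cap K$ is not neutral, then it is a green plane in a red hyperplane or a red plane in a green hyperplane. By Lemma~\ref{dense}(iv), there are at most $31$ such planes. By the same result, each hyperplane contains at most eight neutral planes, so there are at most $\lfloor 31\cdot 8/3\rfloor=82$ neutral planes. Therefore $gh\le 2(31+82)=226$, a contradiction.
\end{proof}

Applying Lemma~\ref{eight} to the color with fewer hyperplanes, we obtain the main result of the section.

\begin{theorem}
\label{sparse}
In a minimal coloring with $r\ge 7-q$, one of $G$ and $R$ is sparse. \qed
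\end{theorem}

To identify the sparse matroids, we take coordinates relative to a spanning circuit, much as in \cite[Lemma~3.1]{os}. Whenever we write a circuit as $\{e_1,e_2,\dots,e_n\}$, we regard its elements as vectors, scaled so that $e_1+e_2+\dots+e_n=0$.

\begin{lemma}
\label{chord}
Suppose that $G$ is sparse with spanning circuit $C=\{e_1,\dots,e_n\}$, and let $x=a_1e_1+\dots+a_ne_n$ be a point of $G-C$. If some value occurs exactly $m$ times among $a_1,\dots,a_n$, where $m\ge 2$, then $2\le n-m\le 5-q$.
\end{lemma}

\begin{proof}
Subtracting this value from every $a_i$ writes $x$ as a combination, with non-zero coefficients, of $n-m$ independent elements of $C$. As $x$ is a point outside $C$, we have $n-m\ge 2$. These elements and $x$ form a circuit of rank $n-m$. Since $n-m\le n-2=r-1$, this circuit is not spanning, so its rank is at most $5-q$.
\end{proof}

\section{Minimal binary non-comatroids}
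\label{bin}

In this section, $q=2$. We describe the minimal colorings and deduce Theorem~\ref{main_binary}.

\begin{lemma}
\label{bin_large}
In a minimal coloring with $r\ge 5$, one of $G$ and $R$ is a circuit with at least six elements or is isomorphic to $P(U_{3,4},U_{3,4})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{sparse}, we may assume that $G$ is sparse, with a spanning circuit $C=\{e_1,\dots,e_n\}$ where $n=r+1\ge 6$. Suppose that $x\in G-C$. Each of $0$ and $1$ occurs at least twice among the coefficients of $x$, for otherwise $x$ is zero or is in $C$. By Lemma~\ref{chord}, each occurs at most three times. Thus $n=6$, and $x$ corresponds to a partition of $C$ into two triples, each with sum $x$.

A second point $y$ of $G-C$ would give a different such partition. After relabelling, we would have $x=e_1+e_2+e_3$ and $y=e_1+e_2+e_4$. But then $\{e_1,e_2,e_3,e_4,x,y\}$ is connected of rank four and is not spanning, a contradiction. Hence $G=C\cup x\cong P(U_{3,4},U_{3,4})$.
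\end{proof}

\begin{lemma}
\label{bin_small}
In a minimal coloring with $r=4$, one of $G$ and $R$ is the cycle matroid of a $2$-connected graph with five vertices and at most seven edges.
\end{lemma}

\begin{proof}
We may assume that $|G|\le 7$. The dual $G^*$, which need not be simple, is binary of rank at most three. If $G^*\cong F_7$, then $G\cong AG(3,2)\ba e$. In that case, $R$ consists of a plane and one further point, so it is disconnected, a contradiction. Hence the simplification of $G^*$ is a proper restriction of $F_7$, and so is a restriction of $M(K_4)$. Thus $G^*$ is the cycle matroid of a planar multigraph, and $G$ is graphic. As $G$ is connected of rank four, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_binary}]
Each listed matroid is the cycle matroid of a $2$-connected graph that has at least five vertices and has a vertex of degree two. It is therefore connected of rank at least four and has a $2$-cocircuit. Now apply Corollary~\ref{reduce} with Lemmas~\ref{bin_large} and~\ref{bin_small}.
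\end{proof}

\section{Minimal ternary non-comatroids}
\label{tern}

We now take $q=3$ and follow the same steps to obtain Theorem~\ref{main_ternary}.

\begin{lemma}
\label{tern_large}
In a minimal coloring with $r\ge 4$, one of $G$ and $R$ is as in (i) or (ii) of Theorem~\ref{main_ternary}.
\end{lemma}

\begin{proof}
By Theorem~\ref{sparse}, we may assume that $G$ is sparse, with a spanning circuit $C=\{e_1,\dots,e_n\}$ where $n=r+1\ge 5$. If $G=C$, then (i) holds. Let $x\in G-C$. Some value is repeated among the coefficients of $x$ and, by Lemma~\ref{chord}, every repeated value occurs exactly $n-2$ times. As $n-2>2$, the other two coefficients are different. Thus $x$ is the point $e_i-e_j$ for some pair $\{i,j\}$.

If $G$ contains $e_i-e_j$ and $e_i-e_k$ for distinct $i$, $j$, and $k$, then these points together with $e_i$, $e_j$, and $e_k$ form a connected set of rank three. This set is not spanning, a contradiction. So the pairs that correspond to the points of $G-C$ are disjoint. For each such pair $\{i,j\}$, replace $e_i$ and $e_j$ in $C$ by $e_i+e_j$. This gives a circuit with at least $\lceil n/2\rceil\ge 3$ elements. We obtain $G$ from it by $2$-summing each of the lines $\{e_i,e_j,e_i-e_j,e_i+e_j\}$ across $e_i+e_j$, so (ii) holds.
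\end{proof}

\begin{lemma}
\label{tern_small}
In a minimal coloring with $r=3$, one of $G$ and $R$ is isomorphic to a matroid listed in Theorem~\ref{main_ternary}.
\end{lemma}

\begin{proof}
We may assume that $|G|\le 6$. Being connected of rank three, $G$ has a circuit $C=\{e_1,e_2,e_3,e_4\}$. The other nine points of $P$ are the six points $e_i-e_j$ and the three points $e_i+e_j$, where complementary pairs of subscripts give the same point of the second kind. Up to permuting the subscripts, the table shows all choices for the at most two points $x$ and $y$ of $G-C$.
\[
\begin{array}{c|c|l|l}
x & y & \text{non-trivial lines of } G & G\\ \hline
 & & \text{none} & U_{3,4}\\
e_1-e_2 & & e_1e_2x & U_{2,3}\oplus_2U_{2,4}\\
e_1+e_2 & & e_1e_2x,\ e_3e_4x & P(U_{2,3},U_{2,3})\\
e_1-e_2 & e_3-e_4 & e_1e_2x,\ e_3e_4y & U_{2,4}\oplus_2U_{2,4}\\
e_1-e_2 & e_1-e_3 & e_1e_2x,\ e_1e_3y,\ e_4xy & \mathcal{W}^3\\
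e_1+e_2 & e_1-e_2 & e_1e_2xy,\ e_3e_4x & P(U_{2,4},U_{2,3})\\
e_1+e_2 & e_1-e_3 & e_1e_2x,\ e_3e_4x,\ e_1e_3y & \mathcal{W}^3\\
e_1+e_2 & e_1+e_3 & e_1e_2x,\ e_3e_4x,\ e_1e_3y,\ e_2e_4y & M(K_4)
\end{array}
\]
The first two rows fall under (i) and (ii) of Theorem~\ref{main_ternary}, and the rest fall under (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_ternary}]
Each listed matroid is connected of rank at least three. Each also has a cocircuit of size at most three. In (i), take any two elements. In (ii), take the three remaining elements of a copy of $U_{2,4}$. In (iii), take the complement of a longest line. Now apply Corollary~\ref{reduce} with Lemmas~\ref{tern_large} and~\ref{tern_small}.
\end{proof}

\end{document}
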